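\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\title{Regularity of isoperimetric regions close to a smooth domain\\ under lower bounds on scalar curvature and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
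\maketitle
\tableofcontents

\section{Introduction}
\subsection{A regularity theorem}
This article concerns isoperimetric regions that are close in volume to a smooth domain, when the ambient metric varies. We show that they are smooth and diffeomorphic to that domain, under hypotheses that control neither the Ricci curvature nor the distance function.

Manifolds have dimension $n\ge2$ and no boundary, and all metrics are smooth. We write $V_g$ for the volume, $P_g(E)$ for the perimeter of $E$, and $P_g(E;O)$ for its perimeter in an open set $O$. The Euclidean isoperimetric constant is $c_n=n\omega_n^{1/n}$.

\begin{Def}
The \textbf{isoperimetric profile} of $(M,g)$ is $I_g(v):=\inf\{P_g(E):V_g(E)=v\}$. A set attaining the infimum is an \textbf{isoperimetric region}. We always take its open representative whose boundary is the support of the perimeter measure.
\end{Def}

The boundary of an isoperimetric region is smooth off a closed set of dimension at most $n-8$ \cite{Mor}, and singular points do occur \cite{Niu}. In every dimension, smoothness alone gives no information on the topology of the region.

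Our noncollapsing assumption uses Perelman's entropy \cite{Per}, $\nu(h,\tau):=\inf_{0<\tau'<\tau}\mu(h,\tau')$, where
\[
\mu(h,\tau):=\inf_{w\in C_c^\infty,\ \int w^2=1}\int\big(4\tau|\nabla w|^2+\tau\Scal_hw^2-w^2\log w^2\big)\,dV_h-n-\frac n2\log(4\pi\tau).
\]

\begin{Def}
Let $K,\tau,\delta>0$. We write $(U,g)\in\mathcal S(K,\tau,\delta)$ if $U$ is an open subset of a complete manifold $(N,h)$ of bounded curvature such that
\[
\Scal_h\ge-K,\qquad \nu(h,\tau)\ge-\delta,\qquad e^{-\delta}h\le g\le e^{\delta}h\ \text{ on }U.
\]
The bound on the curvature of $h$ enters none of our estimates. It is automatic if $N$ is closed.
\end{Def}

\begin{Res}\label{main}
For $n\ge2$, $p>n/2$ and $c_0>0$ there is $\delta=\delta(n,p,c_0)>0$ with the following property. Let $(U^n,g_\infty)$ be a Riemannian manifold and let $B\Subset W\Subset U$ be open sets, with $\partial B$ smooth and nonempty. Let $(M_j,g_j)$ be Riemannian manifolds containing $U$ as an open subset. Assume that, for some $K,\tau,v_0>0$ independent of $j$,
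\begin{enumerate}[\rm(a)]
\item $(U,g_j)\in\mathcal S(K,\tau,\delta)$;
\item $\int_U|g_\infty-g_j|_{g_j}^p\,dV_{g_j}\to0$;
\item either $W=M_j$, or $I_{g_j}(v)\ge c_0v^{\frac{n-1}n}$ for $v\le v_0$.
\end{enumerate}
Let $T_j$ be isoperimetric regions of $(M_j,g_j)$ with $V_{g_j}(T_j\sd B)\to0$. Then, for large $j$:
\begin{enumerate}[\rm(i)]
\item $T_j\Subset W$ and $\partial T_j$ is smooth.
\item There are smooth embeddings $\Phi_j:W\to U$, converging uniformly to the inclusion, such that $\Phi_j(B)=T_j$. They are diffeomorphisms if $W=M_j$.
\item If moreover $g_j\to g_\infty$ in $C^{m,\alpha}_{loc}(U)$, with $m\ge1$ and $0<\alpha<1$, then $\partial T_j$ is the normal graph over $\partial B$ of a function $u_j$, and $\|u_j\|_{C^{m+1,\alpha}(\partial B)}\to0$.
\end{enumerate}
\end{Res}

\begin{Rem}\label{remiso}
By Lemma \ref{entropy}, the entropy bound can be replaced by an isoperimetric one. On a closed manifold $M=W$, conclusions (i) and (ii) therefore hold as soon as $g_j\to g_\infty$ in the sense of (b) and, with $\delta'=\delta'(n,p)>0$,
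\[
\Scal_{g_j}\ge-K,\qquad I_{g_j}(v)\ge(1-\delta')c_nv^{\frac{n-1}n}\quad\text{for }v\le v_0.
\]
\end{Rem}

\begin{Rem}\label{remunif}
If $g_j\to g_\infty$ locally uniformly, then after shrinking $U$ condition (b) holds, and (a) holds for every $\delta$ and large $j$. Indeed, a neighborhood of $\overline W$ in $(U,g_\infty)$ embeds isometrically in a closed manifold $(N,h)$. On it $I_h(v)\sim c_nv^{(n-1)/n}$ as $v\to0$ \cite{BM}, so Lemma \ref{entropy} applies.
\end{Rem}

\begin{Rem}
The normal graph of (iii) cannot be expected under (a)--(c) alone. In normal coordinates at a point of $\partial B$, let $F_j$ rotate the sphere of radius $s$ by an angle $a_j(s)$ in a plane containing the normal. Choose $a_j=\pi$ near $0$, $a_j=0$ for $s\ge1/j$, and $|sa_j'(s)|\le1/j$. Then $g_j:=F_j^*g_\infty\to g_\infty$ uniformly. If $B$ is isoperimetric for $g_\infty$, then $F_j^{-1}(B)$ is isoperimetric for $g_j$, and its boundary is not a normal graph of small height.
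\end{Rem}

\subsection{Previous results}
Theorem \ref{main} extends the main theorem of Nardulli \cite{Nar}, which grew out of Theorem 2.2 of Morgan and Johnson \cite{MJ}. In \cite{Nar} the metrics converge in $C^4$, and their Ricci curvature and the volumes of their unit balls are bounded below. These bounds, which are used there uniformly in $j$, imply (c) by Lemma 3.2 of \cite{Heb}. By Remark \ref{remunif}, that theorem is a special case of ours. The intrinsic Allard theorem proposed at the end of \cite{Nar} has since been obtained, under two-sided sectional curvature bounds, in \cite{ACSN}.

Two other lines of work go further. Ambrosio and Paolini \cite{AP} proved Reifenberg-type regularity for quasiminimizers of the perimeter, and Gromov \cite{Gr1,Gr2} studied the flatness of minimal boundaries when the metrics converge in the Lipschitz sense. We regard the case of uniformly convergent metrics, including (iii), as essentially known. Mondino and Semola \cite{MS}, and Ding \cite{Din}, proved $\eps$-regularity for minimizing boundaries under a lower \emph{Ricci} bound and Gromov--Hausdorff closeness to $\R^n$. These are the closest results that we know. They are purely local, and \cite{MS} covers nonsmooth spaces, whereas (a) asks for a smooth complete extension.

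The new point here is the passage from Ricci to \emph{scalar} curvature. A lower Ricci bound with almost Euclidean volumes implies an almost Euclidean isoperimetric inequality and an entropy bound \cite{CM,Wan}. The converse is far from true. For $n\ge4$, Lee, Naber and Neumayer \cite[Theorem 1.12]{LNN} construct tori with almost nonnegative scalar curvature and entropy that converge to a \emph{point} in the Gromov--Hausdorff sense. These tori satisfy (a)--(c), see Remark \ref{tori}. The theory of \cite{LNN} controls $W^{1,p}$ functions for $p>n$. It does not treat the perimeter, which depends on the metric along sets of measure zero.

\subsection{An application of Theorem \ref{main}}
For small volumes no limit domain needs to be given.

\begin{Res}\label{small}
For $n\ge2$ and $\eta>0$ there is $\delta>0$ such that, for all $K,\tau>0$, the following holds with some $v_1=v_1(n,\eta,K,\tau)>0$. Let $(M^n,g)$ be complete, of bounded curvature, with $\Scal_g\ge-K$ and $\nu(g,\tau)\ge-\delta$. Then for $0<v\le v_1$
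\[
(1-\eta)c_nv^{\frac{n-1}n}\le I_g(v)\le(1+\eta)c_nv^{\frac{n-1}n},
\]
and the closure of every isoperimetric region of volume $v$ is a smoothly embedded closed ball.
\end{Res}

Thus the volume below which isoperimetric regions are balls \cite{MJ} is controlled by scalar curvature and entropy alone. The lower bound on $I_g$ is a converse to Lemma \ref{entropy}. Under a lower Ricci bound such a converse is in \cite[Theorem 5.9]{Wan}. A different isoperimetric inequality along the Ricci flow, for heat kernel measures, is proved in \cite{Koi}.

\subsection{Sketch of the proof of Theorem \ref{main}}
The balls of $g_j$ carry no useful information, and we have no monotonicity formula and no bound on the mean curvature. We therefore look at $T_j$, at scale $r$, in the normal coordinates of the Ricci flow at time $r^2$. In these coordinates $g_j$ is close to the Euclidean metric in $L^q$. This alone would allow thin layers in which area is cheap. We exclude them with the heat equation coupled to the Ricci flow, which almost decreases total variation when the scalar curvature is bounded below.

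It follows that blow-up limits are Euclidean almost minimizers, so flatness passes from each scale to the next. At very small scales this gives smoothness. It also shows that the mean density of $T_j$ at scale $r$ has $1/2$ as a regular value for every small $r$. The corresponding level sets form an isotopy from $\partial T_j$ to a hypersurface that can be compared directly with $\partial B$.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{S2} develops compactness and convergence for the perimeter under our curvature assumptions.
\item Section \ref{S3} proves the $\eps$-regularity Theorem \ref{flat} for a fixed metric, followed by confinement and isotopy results.
\item Section \ref{S4} treats variable metrics and proves Theorems \ref{main} and \ref{small}.
\end{enumerate}

\section{Regularity Theory}\label{S2}
\subsection{Notations}
We write $\B_s$ for the Euclidean ball of radius $s$ about $0$, and $|E|$, $P(E)$ for Euclidean volume and perimeter. Unless other dependences are indicated, $C$ and $c$ are positive constants depending only on $n$.

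\begin{Def}
An \textbf{$\eps$-background at scale $R$} is a manifold $N$ with a metric $g$ and a complete Ricci flow $h(t)$, $0\le t\le2R^2$, of bounded curvature, such that
\[
e^{-\eps}h(0)\le g\le e^\eps h(0),\qquad\Scal_{h(t)}\ge-\frac\eps{R^2},\qquad|\Rm_{h(t)}|\le\frac\eps t,\qquad\inj h(t)\ge\frac{\sqrt t}\eps .
\]
It is then an $\eps$-background at every smaller scale.
\end{Def}

Put $h_r:=h(r^2)$, with distance $d_r$ and volume $V_r$. Given an $h_r$-orthonormal frame $(e_i)$ at $x$, set
\[
\psi_{x,r}(z):=\exp^{h_r}_x\Big(r\sum z_ie_i\Big),\qquad D(x,r):=\psi_{x,r}(\B_1).
\]
By Rauch's theorem, $r^{-2}\psi_{x,r}^*h_r$ is Euclidean up to a factor $1+O(\eps|z|^2)$ where $\eps|z|^2\le c$. The equations $\partial_th=-2\Ric$ and $\partial_t\,dV=-\Scal\,dV$ give, for small $\eps$ and $0<s\le r\le R$,
\begin{equation}\label{dist}
(s/r)^{C\eps}h_s\le h_r\le(r/s)^{C\eps}h_s,\qquad dV_r\le2\,dV_s,\qquad dV_r\le2\,dV_g .
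\end{equation}
We always assume $C\eps\le1$. Then
\begin{equation}\label{nest}
h_r\le(r/s)\,h_s,\qquad D(x,s)\subset\psi_{x,r}\big(\B_{\sqrt{s/r}}\big)\subset D(x,r).
\end{equation}

\subsection{Entropy and Ricci flow}
\begin{Prop}\label{flow}
For every $\eps>0$ there is $\delta(n,\eps)>0$ as follows. Let $(N,h)$ be complete, of bounded curvature, with $\Scal_h\ge-K$ and $\nu(h,\tau)\ge-\delta$, and let $e^{-\delta}h\le g\le e^\delta h$. Then $g$ and the Ricci flow of $h$ form an $\eps$-background at a scale $R$ with $R^2=c(n,\eps)\min\{\tau,1/K\}$.
\end{Prop}
\begin{proof}
Scale so that $\tau=2$. We use Theorem 3.2 of \cite{LNN}, which follows \cite{HN}: for every $\lambda>0$ there is $\delta(n,\lambda)>0$ such that, if $\nu(h,2)\ge-\delta$, the flow exists on $[0,1]$ with $|\Rm|\le\lambda/t$. Monotonicity gives $\nu(h(t),1)\ge-\delta$. Hence for $t\le\lambda$ the balls of radius $\rho=\sqrt{t/\lambda}$ have volume at least $c\rho^n$ (\cite[\S4]{Per}, \cite{CTY}), and $\inj h(t)\ge c\rho$ by \cite{CGT}. The lower bound on $\Scal$ is preserved by the flow. It remains to take $\lambda$ small.
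\end{proof}

The next lemma is Perelman's symmetrization argument \cite[\S10]{Per}, with a truncation.

\begin{Lemma}\label{entropy}
Suppose $\Scal_h\ge-K$ and $I_h(v)\ge(1-\delta)c_nv^{(n-1)/n}$ for $v\le v_0$, where $0<\delta\le1/2$. Then
$\nu(h,\tau)\ge n\log(1-\delta)-K\tau-C(\tau^{n/2}/v_0)^{1/2}$.
\end{Lemma}
\begin{proof}
By scaling it suffices to bound $\mu(h,1)$. Let $w\ge0$ be Lipschitz with compact support and $\int w^2=1$. Put $a=v_0^{-1/2}$ and $w_1=(w-a)_+$, so that $V_h(\{w_1>0\})\le v_0$ and $\int w_1^2\le1$. Let
\[
G(s)=s^2\log s^2+c's^2,\qquad c'=n+\tfrac n2\log\big(4\pi(1-\delta)^2\big).
\]
Symmetrization and the Euclidean logarithmic Sobolev inequality give
$4\int|\nabla w|^2\ge4(1-\delta)^2\int_{\R^n}|\nabla w_1^*|^2\ge\int G(w_1)$.
Since $G'(s)\le Cs^2$ for all $s>0$, we have $G(w_1)\ge G(w)-Caw^2$. Hence $\mu(h,1)\ge n\log(1-\delta)-K-Ca$.
\end{proof}

\subsection{Integral estimates for the metric}
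That the metric changes little in $L^q$ along the flow is due to \cite[Theorem 1.11]{LNN}. We give a short proof of the form that we need.

\begin{Lemma}\label{integral}
Consider an $\eps$-background at scale $1$ and a point $x$. Put $A(y):=\int_0^1|\Ric|(y,s)\,ds$ and $\sigma:=\Scal(x,2)-\inf\Scal(\cdot,0)\le C\eps$. If $\lambda,L\ge1$ and $\eps\le\eps(n,\lambda,L)$, then
\[
\int_{\{d_1(x,\cdot)<L\}}\big(e^{\lambda A}-1\big)\,dV_1\le C(n,\lambda,L)\sqrt\sigma .
\]
\end{Lemma}
\begin{proof}
Let $G(y,s)$ be the conjugate heat kernel based at $(x,2)$. From $(\partial_t-\Delta)\Scal=2|\Ric|^2$ we get
\[
2\int_0^2\!\!\int_N|\Ric|^2\,G\,dV_{h(s)}\,ds\le\sigma.
\]
Perelman's estimate (\cite[Corollary 9.5]{Per}, and \cite{CTY} in the complete case) states that, for every path $\gamma$ with $\gamma(s)=y$ and $\gamma(2)=x$,
\[
G(y,s)\ge(4\pi(2-s))^{-n/2}\exp\Big(-\frac1{2\sqrt{2-s}}\int_s^2\sqrt{2-t}\,\big(\Scal(\gamma(t),t)+|\gamma'|_{h(t)}^2\big)\,dt\Big).
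\]
Let $s\le1$ and $d_1(x,y)<L$. Take $\gamma$ constant on $[s,1]$ and a minimizing $h(1)$-geodesic on $[1,2]$. The exponent is then at least $-CL^2-C\eps\log(2/s)$, so $G(y,s)\ge c(n,L)\sqrt s$. By \eqref{dist},
\[
Q(y):=\int_0^1\sqrt s\,|\Ric|^2(y,s)\,ds\qquad\text{satisfies}\qquad\int_{\{d_1(x,\cdot)<L\}}Q\,dV_1\le C(n,L)\sigma.
\]
For $0<a\le1$, use the Cauchy--Schwarz inequality on $[0,a]$ and $|\Ric|\le C\eps/s$ on $[a,1]$. This gives
\[
A\le(2\sqrt a\,Q)^{1/2}+C\eps\log(1/a).
\]
Choose $a=\min\{1,Q^{-2}\}$. Where $Q\le1$ we get $A\le\sqrt{2Q}$. Elsewhere $e^{\lambda A}\le e^{\sqrt2\lambda}Q^{2C\eps\lambda}$. In both cases $e^{\lambda A}-1\le C(\lambda)\sqrt Q$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{Def}
A \textbf{blow-up sequence} is a sequence of $\eps_k$-backgrounds $(N_k,g_k,h_k(t))$ at scale $1$, with $\eps_k\to0$ and with base points $x_k$. We identify $\B_{1/\eps_k}$ with its image under $\psi_{x_k,1}$. The symbols $V^k$, $P^k$, $|Df|_k$ denote volume, perimeter and total variation for $g_k$.
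\end{Def}

Along a blow-up sequence, $h_k(t)$ converges locally uniformly to the Euclidean metric for each $t\in(0,1]$, by \eqref{dist}. Moreover $e^{-2A}h_k(1)\le h_k(s)\le e^{2A}h_k(1)$ for $0\le s\le1$. Lemma \ref{integral} therefore gives, for all finite $q$ and $L$,
\begin{equation}\label{Lq}
g_k,\ g_k^{-1}\to\mathrm{Id}\ \text{ in }L^q(\B_L),\qquad\int_0^1\!\!\int_{\B_L}|\Scal|\,dV_{h_k(s)}\,ds\to0 .
\end{equation}
Write $dV^k=J_k\,dz$. By \eqref{Lq} there are functions $b_k$ such that, for all covectors $\xi$,
\begin{equation}\label{L1}
\big|J_k|\xi|_{g_k}-|\xi|\big|\le b_k|\xi|,\qquad b_k\to0\ \text{ and }\ J_k\to1\ \text{ in }L^1_{loc}(\R^n).
\end{equation}

\subsection{Compactness and lower semicontinuity of the perimeter}
Under lower Ricci bounds, results like the next one are proved with the heat flow of a fixed metric \cite{AH}. We couple the heat equation to the Ricci flow, so that only the scalar curvature appears.

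\begin{Lemma}\label{lsc}
Along a blow-up sequence, let $E_k$ be sets with $\sup_kP^k(E_k;\B_L)<\infty$. Then a subsequence converges in $L^1(\B_L)$. If $E_k\to E$ in $L^1(\B_L)$, then for every $\zeta\in C_c^\infty(\B_L;[0,1])$
\[
\int\zeta\,d|D\chi_E|\le\liminf_k\int\zeta\,d|D\chi_{E_k}|_k .
\]
\end{Lemma}
\begin{proof}
Put $f_k=\zeta\chi_{E_k}$. Its total variation
\begin{equation}\label{TV}
\ell_k:=\int\zeta\,d|D\chi_{E_k}|_k+\int_{E_k}|d\zeta|_{g_k}\,dV^k
\end{equation}
is bounded, by \eqref{L1}. Pass to a subsequence along which $\ell_k\to\ell:=\liminf\ell_k$.

Let $w_k$ be the bounded solution of $\partial_tw=\Delta_{h_k(t)}w$ with initial datum $f_k$. Along a Ricci flow, Bochner's formula reads $(\partial_t-\Delta)|\nabla w|^2=-2|\nabla^2w|^2$. Hence $|\nabla w|$ and $2t|\nabla w|^2+w^2$ are subsolutions. Since $\partial_t\,dV\le\eps_k\,dV$, we obtain
\begin{equation}\label{heat}
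0\le w_k\le1,\qquad|\nabla w_k|\le\frac1{\sqrt{2t}},\qquad\int_{N_k}|\nabla w_k|\,dV_{h_k(t)}\le e^{C\eps_k}\ell_k\qquad(0<t\le1).
\end{equation}
(Prove this for smooth data with compact support, then approximate $f_k$ strictly in $BV$.) For $\phi\in C_c^\infty(\R^n)$ and $i=1,2$,
\[
\frac d{dt}\int\phi\,w_k^i\,dV=-\int\Big(i\,w_k^{i-1}\langle\nabla\phi,\nabla w_k\rangle+2(i-1)\phi|\nabla w_k|^2+\Scal\,\phi\,w_k^i\Big)dV.
\]
By \eqref{nest}, $|\nabla\phi|_{h_k(t)}\le C(\phi)t^{-1/4}$. Integrating in time and using \eqref{Lq} and \eqref{heat}, we get
\begin{equation}\label{weak}
\limsup_k\Big|\int\phi\,w_k(t)^i\,dV_{h_k(t)}-\int\phi\,f_k^i\,dV_{h_k(0)}\Big|\le C(\phi)\,\ell\sqrt t .
\end{equation}

Along a further subsequence, $f_k\rightharpoonup f$ and $f_k^2\rightharpoonup F$ weakly$^*$ in $L^\infty$. By \eqref{heat} we may also assume that, for each $t=1,\frac12,\frac13,\dots$, $w_k(t)\to w(t)$ in $L^1_{loc}$ with $|Dw(t)|(\R^n)\le\ell$. By \eqref{weak}, $w(t)\to f$ and $w(t)^2\to F$ as distributions when $t\to0$. The bound on the total variation makes the first convergence strong in $L^1_{loc}$. Hence $F=f^2$, so $f_k\to f$ in $L^2$, and $|Df|(\R^n)\le\ell$.

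Letting $\zeta$ run through cutoffs that exhaust $\B_L$ gives compactness. If $E_k\to E$, then $f=\zeta\chi_E$, and the last term of \eqref{TV} tends to $\int_E|d\zeta|$. So $|Df|(\R^n)\le\ell$ is the required inequality.
\end{proof}

\subsection{Construction of competitors}
Call a Euclidean sphere \textbf{good} (for the index $k$) if the mean of $b_k$ on it is at most $1$. Its $g_k$-area is then at most twice its Euclidean area. In a fixed ball, the union of the concentric spheres that are not good has measure at most $\int b_k\to0$. Its $g_k$-volume therefore tends to $0$ too. We cannot prescribe the radius of a good sphere, so we adjust volumes with annuli, in the manner of Steinhaus's theorem on difference sets.

\begin{Lemma}\label{annulus}
Along a blow-up sequence, let $\mathbb D$ be a fixed Euclidean ball, $S_k$ measurable sets, and $v_k\ge0$ with $\liminf(|S_k\cap\mathbb D|-v_k)>0$. For large $k$ there is an annulus $\mathcal A_k\subset\mathbb D$, possibly empty, with $V^k(S_k\cap\mathcal A_k)=v_k$ and $P^k(\mathcal A_k)\le4P(\mathbb D)$.
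\end{Lemma}
\begin{proof}
Let $\mathbb D_\rho$ be the concentric ball of radius $\rho$. The function $\rho\mapsto V^k(S_k\cap\mathbb D_\rho)$ is nondecreasing and absolutely continuous. It maps the radii of the spheres that are not good to a set $Y_k$ whose measure tends to $0$. The interval $(0,V^k(S_k\cap\mathbb D)-v_k)$ has length bounded below, so it contains a number $a$ with $a,a+v_k\notin Y_k$. Take the annulus between preimages of $a$ and $a+v_k$.
\end{proof}

\begin{Lemma}\label{recovery}
Along a blow-up sequence, let $E_k\to E$ in $L^1(\B_L)$ with $\sup_kP^k(E_k;\B_L)<\infty$. Let $F$ have finite perimeter in $\B_L$, with $F\sd E\Subset\B_L$. Then there are sets $F_k\to F$ in $L^1(\B_L)$ with $F_k\sd E_k\Subset\B_L$ and
\[
\limsup_k\big(P^k(F_k;\B_L)-P^k(E_k;\B_L)\big)\le P(F;\B_L)-P(E;\B_L).
\]
If $0<|F\cap\B_L|<|\B_L|$ and $v_k\to|F\cap\B_L|$, we can also require $V^k(F_k\cap\B_L)=v_k$ for large $k$.
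\end{Lemma}
\begin{proof}
Fix $\zeta\in C_c^\infty(\B_L;[0,1])$ equal to $1$ near $\overline{F\sd E}$. Given $\sigma\in(0,\frac14)$, choose a smooth $f:\B_L\to[0,1]$ with $\|f-\chi_F\|_{L^1}\le\sigma^2$ and $\int\zeta|df|\le\int\zeta\,d|D\chi_F|+\sigma$. The function $w_k=\zeta f+(1-\zeta)\chi_{E_k}$ satisfies
\[
|Dw_k|_k(\B_L)-P^k(E_k;\B_L)\le-\int\zeta\,d|D\chi_{E_k}|_k+\int\big(\zeta|df|_{g_k}+|f-\chi_{E_k}||d\zeta|_{g_k}\big)dV^k.
\]
By Lemma \ref{lsc} and \eqref{L1}, the upper limit of the right side is at most $P(F;\B_L)-P(E;\B_L)+C(\zeta)\sigma$. The coarea formula gives $s_k\in(\sigma,1-\sigma)$ such that $F_k=\{w_k>s_k\}$ has $P^k(F_k;\B_L)\le|Dw_k|_k(\B_L)/(1-2\sigma)$. Also $|(F_k\sd F)\cap\B_L|\le\sigma^{-1}\|w_k-\chi_F\|_{L^1}\le\sigma+o(1)$. Letting $\sigma\to0$ slowly proves the first assertion.

For the second, take a ball $\mathbb D\Subset\B_L$ centered on the reduced boundary of $F$. The volume error tends to $0$. By Lemma \ref{annulus}, applied to $F_k$ or to its complement, it is corrected by removing or adding an annulus, at a cost of at most $4P(\mathbb D)$. Now let the radius of $\mathbb D$ tend to $0$ slowly.
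\end{proof}

\subsection{De Giorgi's regularity theorem}
Below, $\HH$ denotes an affine half-space, whose boundary may miss the ball under consideration.

\begin{Lemma}\label{degiorgi}
Given $\Lambda,\sigma_0>0$ there are $\eta_0,C_0>0$ as follows. Suppose that $E\subset\R^n$ has finite perimeter in $\B_{3/4}$ and
\begin{equation}\label{Lmin}
P(E;\B_{3/4})\le P(F;\B_{3/4})+\Lambda|E\sd F|\quad\text{whenever }E\sd F\Subset\B_{3/4},\ |E\sd F|<\sigma_0 .
\end{equation}
If $\inf_\HH|(E\sd\HH)\cap\B_{3/4}|\le\eta_0$, then $\inf_\HH|(E\sd\HH)\cap\B_s|\le C_0s^{n+1/4}$ for all $s\le3/4$.
\end{Lemma}
\begin{proof}
Otherwise there are counterexamples $E_k$ with $\eta_0=1/k$ and $C_0=k$, and we may assume $E_k\to\HH$ in $L^1(\B_{3/4})$. They are $(\Lambda,r_0)$-minimizers in the sense of \cite[Chapter 21]{Mag}, with $r_0$ fixed. If $0\notin\partial\HH$, the density estimates show that $\partial E_k$ misses a fixed ball about $0$ for large $k$. If $0\in\partial\HH$, there are points of $\partial E_k$ tending to $0$ at which the excess, at a fixed scale, tends to $0$. By \cite[Theorem 26.3]{Mag}, in a fixed neighborhood of $0$ the set $E_k$ is then the subgraph of a function with bounded $C^{1,1/4}$ norm. In both cases the conclusion holds for $E_k$ with a constant independent of $k$, a contradiction.
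\end{proof}

\section{The Flatness Theorem}\label{S3}
Throughout this section we work in an $\eps$-background, at radii not exceeding its scale. If $F\sd E\Subset O$ and $P_g(E;O)<\infty$, put
\[
V(F:E):=V_g(F\setminus E)-V_g(E\setminus F),\qquad P(F:E):=P_g(F;O)-P_g(E;O).
\]
We say that $E$ \textbf{minimizes at fixed volume} in $O$ if $P(F:E)\ge0$ for all such $F$ with $V(F:E)=0$. Let $\Lambda,\sigma_0$ be the dimensional constants of Lemma \ref{comp} below, and $\eta_0,C_0$ the corresponding constants of Lemma \ref{degiorgi}.

\begin{Def}
A set $E$ of finite perimeter in $D(x,r)$ is \textbf{$\gamma$-minimal at $(x,r)$} if
\[
P(F:E)\ge-\frac\Lambda r|V(F:E)|-\gamma r^{n-1}
\]
whenever $F\sd E\Subset D(x,r)$ and $|V(F:E)|\le\sigma_0r^n$. The \textbf{flatness} of $E$ at $(x,r)$ is
\[
\beta_E(x,r):=\inf_\HH\big|\big(\psi_{x,r}^{-1}(E)\sd\HH\big)\cap\B_1\big|.
\]
\end{Def}

\begin{Thm}\label{flat}
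For every $\eta\in(0,\eta_0/2]$ there are $\theta,\gamma,\eps\in(0,1)$, depending only on $n$ and $\eta$, such that the following holds in every $\eps$-background at scale $R$. If $E$ is $\gamma$-minimal at $(x,r)$ for all $r\le R$, and $\beta_E(x,R)\le\eta_0$, then
\[
\beta_E(x,r)\le\eta\qquad\text{for all }r\le\theta R.
\]
If in addition $x\in\partial E$ and $E$ minimizes at fixed volume near $x$, then $\partial E$ is smooth near $x$.
\end{Thm}

\begin{Rem}
Sets that minimize perimeter without constraint are $0$-minimal. So Theorem \ref{flat} is also an $\eps$-regularity theorem for area minimizing boundaries.
\end{Rem}

We use the kernel $\kappa(z)=c\exp(-1/(1-4|z|^2))$ on $\B_{1/2}$, extended by $0$ and normalized by $\int\kappa=1$. Viewing it also as a function of $|z|$, define the \textbf{mean density}
\[
\vartheta_E(x,r):=r^{-n}\int_E\kappa\big(d_r(x,y)/r\big)\,dV_r(y).
\]
It is smooth in $(x,r)$ for $r>0$, and $\vartheta_E+\vartheta_{N\setminus E}=1+O(\eps)$.

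\subsection{An a priori estimate on the area}
\begin{Lemma}\label{area}
Along a blow-up sequence, let $E_k$ have finite perimeter in $\B_1$. Suppose $P(F:E_k)\ge-1$ whenever $F\sd E_k\Subset\B_1$ and $V(F:E_k)=0$. Then $P^k(E_k;\B_{3/4})\le C_1:=1+6P(\B_1)$ for large $k$.
\end{Lemma}
\begin{proof}
Choose good spheres of radii $\rho_k>3/4$ with $\rho_k\to3/4$. Replacing $E_k$ by its complement if necessary, assume $v_k:=V^k(E_k\cap\B_{\rho_k})\le\frac12V^k(\B_{\rho_k})$. Lemma \ref{annulus}, with $S_k=\mathbb D=\B_{3/4}$, gives an annulus $\mathcal A_k$ of volume $v_k$. Comparison with $F=(E_k\setminus\B_{\rho_k})\cup\mathcal A_k$ yields $P^k(E_k;\B_{3/4})\le1+P^k(\B_{\rho_k})+P^k(\mathcal A_k)$.
\end{proof}

\subsection{Compensation of volume}
The next lemma plays the role of the deformation lemmas of \cite{Nar}. As the metric has no controlled derivative, there is an error term $\gamma r^{n-1}$. For this reason a change of volume will always be compensated at the scale at which it was made.

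\begin{Lemma}\label{comp}
There are $\Lambda(n),\sigma_0(n)>0$ such that the following holds for every $\gamma>0$ and $\eps\le\eps(n,\gamma)$. Suppose that $E$ minimizes at fixed volume in $D(y,r)$ and $\vartheta_E(y,r)=\frac12$. Then for $|v|\le\sigma_0r^n$ there is a set $F$ with
\[
F\sd E\Subset D(y,r),\qquad V(F:E)=v,\qquad P(F:E)\le\frac\Lambda r|v|+\gamma r^{n-1}.
\]
\end{Lemma}
\begin{proof}
The class $\mathcal C$ of sets $E\subset\B_{3/4}$ with $P(E;\B_{3/4})\le C_1$ and $\int_E\kappa=\frac12$ is compact in $L^1$. If $E_0\in\mathcal C$, then $\chi_{E_0}$ is not constant in $\B_{3/4}$. So some field $X\in C_c^\infty(\B_{3/4};\R^n)$ has $\int_{E_0}\operatorname{div}X=1$. Let $\phi_t$ be its flow. For $E\in\mathcal C$ near $E_0$ and small $|t|$ we have $\frac d{dt}|\phi_t(E)|\ge\frac12$, while the perimeter changes by at most $C(X)|t|$. A finite covering of $\mathcal C$ gives $\Lambda$ and $\sigma_0$ with the following property. For $E\in\mathcal C$ and $|v|\le\sigma_0$, one of these flows changes the volume of $E$ by $v$ and its perimeter by at most $\Lambda|v|$.

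Suppose the lemma fails for some $\gamma$. Rescaling to $r=1$, we get counterexamples $E_k$, with $v_k\to v$, along a blow-up sequence. By Lemmas \ref{area} and \ref{lsc}, a subsequence converges in $\B_{3/4}$ to some $E\in\mathcal C$. Apply Lemma \ref{recovery}, with prescribed volumes, to the deformation of $E$ just described. It gives sets $F_k$ with $V(F_k:E_k)=v_k$ and $\limsup P(F_k:E_k)\le\Lambda|v|$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}
Propagating flatness by compactness is the scheme of \cite{AP}, see also \cite{MS}. We use a measure of flatness that requires no density estimates in $N$.

\begin{proof}
Fix $\theta\le\frac12$ with $C_0\theta^{1/4}<\eta$. We claim that, for small $\gamma$ and $\eps$, if $E$ is $\gamma$-minimal at $(x,r)$ and $\beta_E(x,r)\le\eta_0$, then $\beta_E(x,s)\le\eta$ for $\theta^2r\le s\le\theta r$. The first assertion follows by applying this with $r=R,\theta R,\theta^2R,\dots$

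If the claim fails, there are counterexamples $E_k$ along a blow-up sequence, with $r=1$, $\gamma_k\to0$ and $s_k\to s\in[\theta^2,\theta]$. By Lemmas \ref{area} and \ref{lsc} we may assume $E_k\to E$ in $L^1(\B_{3/4})$. By Lemma \ref{recovery}, $E$ satisfies \eqref{Lmin}, so Lemma \ref{degiorgi} applies to $E$. By \eqref{dist}, the maps $s_k^{-1}\psi_{x_k,1}^{-1}\circ\psi_{x_k,s_k}$ are $(1+o(1))$-bi-Lipschitz on $\B_1$, and they fix $0$. A subsequence thus converges uniformly to an orthogonal map. Along it
\[
\limsup_k\beta_{E_k}(x_k,s_k)\le s^{-n}\inf_\HH|(E\sd\HH)\cap\B_s|\le C_0\theta^{1/4}<\eta,
\]
a contradiction.

For the second assertion we use the classical theory for the fixed smooth metric $g$. The set $E$ has a tangent cone at $x$, which minimizes perimeter in $(T_xN,g_x)$, and $\partial E$ is smooth near $x$ if this cone is a half-space \cite[Proposition 3.5]{Mor}. Let $r\to0$ in $\beta_E(x,r)\le\eta$. In an $h(0)$-orthonormal frame, the cone then differs from a half-space by measure at most $\eta$ in $\B_1$. In a $g$-orthonormal frame the difference in $\B_{3/4}$ is at most $2\eta\le\eta_0$, if $\eps$ is small. Lemma \ref{degiorgi} and scale invariance show that the cone is a half-space.
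\end{proof}

\subsection{Confinement}
For $\HH=\{z\cdot\nn<a\}$ with $|\nn|=1$, put $\Gamma(a):=\int_\HH\kappa$. The function $\Gamma$ increases from $0$ to $1$ on $[-\frac12,\frac12]$, with $\Gamma'>0$ in the interior and $\Gamma(0)=\frac12$. Also $\int_\HH\nabla\kappa=\Gamma'(a)\nn$. In the frame $(e_i)$ at $x$, with gradients taken for $h_r$,
\[
\vartheta_E(x,r)=\int_{\psi_{x,r}^{-1}(E)}\kappa\,J\,dz,\qquad r\nabla\vartheta_E(x,r)=-\int_{\psi_{x,r}^{-1}(E)}\nabla\kappa\,J\,dz,\qquad J=1+O(\eps).
\]
Hence, if $\eps\le\eta$ and $|(\psi_{x,r}^{-1}(E)\sd\HH)\cap\B_1|\le\eta$, then
\begin{equation}\label{grad}
|\vartheta_E(x,r)-\Gamma(a)|+|r\nabla\vartheta_E(x,r)+\Gamma'(a)\nn|\le C\eta .
\end{equation}
In the rest of this section $\eps\le\eta\le\eta_1$, where $\eta_1(n)$ is small. Then $\frac14\le\vartheta_E(x,r)\le\frac34$ forces $\Gamma'(a)\ge c$ in \eqref{grad}, and so $r|\nabla\vartheta_E(x,r)|\ge c/2$.

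\begin{Lemma}\label{confine}
Suppose $\beta_E(x,r)\le\eta$ for all $r\le\bar r$. If $V_g(D(x,\bar r)\cap E)\le\eta\bar r^n$, then $\vartheta_E(x,r)\le\frac1{10}$ for all $r\le\bar r$. If $V_g(D(x,\bar r)\setminus E)\le\eta\bar r^n$, then $\vartheta_E(x,r)\ge\frac45$ for all $r\le\bar r$.
\end{Lemma}
\begin{proof}
Define $b\in(0,\frac12)$ by $\Gamma(-b)=\frac15$. For $b^2\bar r\le r\le\bar r$, \eqref{dist} and \eqref{nest} give $\vartheta_E(x,r)\le C\eta\le\frac1{10}$. Now suppose $\vartheta_E(x,r)\le\frac1{10}$ for some $r\le\bar r$. By \eqref{grad}, a half-space realizing $\beta_E(x,r)$ has $a\le-b$, so it misses $\B_b$. Since $D(x,b^2r)\subset\psi_{x,r}(\B_b)$, we get $V_r(E\cap D(x,b^2r))\le2\eta r^n$. By \eqref{dist}, $\vartheta_E(x,b^2r)\le C\eta\le\frac1{10}$. Induction proves the first assertion. The second follows by passing to the complement.
\end{proof}

Where $\partial E$ is smooth, $\vartheta_E(x,r)$ tends to $0$, $\frac12$ or $1$ as $r\to0$, according as $x$ is an exterior, boundary or interior point. So the two cases of the lemma imply that $x$ is exterior, respectively interior.

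\subsection{The isotopy between scales}
Level sets of mollified characteristic functions were used to prove Reifenberg's theorem in \cite{HW}. We adapt this idea to the moving metrics $h_r$. The following consequence of the implicit function theorem will be used twice.

\begin{Rem}\label{graph}
Let $\Sigma$ be a closed manifold and $f$ a smooth function on $\Sigma\times[-a,a]$. Suppose that $f(\cdot,-a)>\frac12>f(\cdot,a)$, and that $\partial_tf<0$ wherever $f=\frac12$. Then each fiber meets $\{f=\frac12\}$ exactly once, and $\{f>\frac12\}$ is the subgraph of a smooth function. It is therefore the image of $\{t<0\}$ under a diffeomorphism that preserves each fiber and is supported in $\Sigma\times(-a,a)$.
\end{Rem}

\begin{Prop}\label{isotopy}
There is $L=L(n)\ge1$ as follows. Let $O\subset N$ be open and $Z\subset O$ compact, and let $E$ be open with smooth boundary in $O$. Suppose that for all $r\le\bar r$
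\[
\beta_E(\cdot,r)\le\eta\ \text{ on }O,\qquad\vartheta_E(\cdot,r)\notin[\tfrac14,\tfrac34]\ \text{ on }O\setminus Z.
\]
Put $E_r:=\{x\in O:\vartheta_E(x,r)>\frac12\}$. Then there is a compactly supported diffeomorphism $\Xi$ of $O$ with $\Xi(E\cap O)=E_{\bar r}$ and $d_{\bar r}(x,\Xi(x))<L\bar r$ for all $x$.
\end{Prop}
\begin{proof}
Write $\vartheta=\vartheta_E$, and fix $\chi\in C_c^\infty((\frac14,\frac34);[0,1])$ equal to $1$ near $\frac12$. Differentiating the definition of $\vartheta$ and using $|\partial_rh_r|\le C\eps/r$ gives $|\partial_r\vartheta|\le C/r$. By \eqref{grad}, the field
\[
X_r:=-\chi(\vartheta)\,\partial_r\vartheta\,\frac{\nabla\vartheta}{|\nabla\vartheta|^2}
\]
is smooth on $O\times(0,\bar r]$, is supported in $Z$, and satisfies $|X_r|_{h_r}\le C$. Along its trajectories $\vartheta$ is constant while it is near $\frac12$. So the flow from $r=s$ to $r=\bar r$ maps $E_s$ onto $E_{\bar r}$. By \eqref{nest}, the trajectories have $h_{\bar r}$-length at most $\int_0^{\bar r}C\sqrt{\bar r/r}\,dr=2C\bar r$, whatever $s$ is.

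It remains to compare $E$ with $E_s$, where $s$ may be as small as we wish. By continuity in $r$, the hypersurface $\Sigma=\partial E\cap O$ lies in $Z$, and $E_s=E$ in $O\setminus Z$. So $\Sigma$ is compact. For small $s$, the sets $E_s$ and $E\cap O$ agree at $h(0)$-distance at least $2s$ from $\Sigma$. At points $x$ within that distance, $\psi_{x,s}^{-1}(E)$ approaches a half-space with the outer normal of $\Sigma$, uniformly as $s\to0$. By \eqref{grad}, Remark \ref{graph} applies to $\vartheta(\cdot,s)$ in this collar. It gives a diffeomorphism taking $E\cap O$ to $E_s$ and moving points arbitrarily little. We compose it with the flow.
\end{proof}

\section{Proof of Theorem \ref{main}: variable metrics}\label{S4}
\subsection{Comparison with the limit metric}
\begin{Lemma}\label{charts}
Given $p>n/2$, $\eta>0$ and $L\ge1$, there is $\eps>0$ as follows. In an $\eps$-background at scale $r$, let $\hat g$ be a metric on an open set $U\ni x$. Suppose that $\exp^{\hat g}_x$ embeds the ball of radius $r/\eps$, that $|\Rm_{\hat g}|\le\eps r^{-2}$ on its image, and that
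$\int_U|\hat g-g|_g^p\,dV_g\le\eps r^n$.
Then there is a $\hat g$-orthonormal frame $(\hat e_i)$ at $x$ such that, with $\varphi(z):=\exp^{\hat g}_x(r\sum z_i\hat e_i)$, the map $\Theta:=\varphi^{-1}\circ\psi_{x,r}$ is defined on $\B_L$ and satisfies $|\Theta(z)-z|\le\eta$ there.
\end{Lemma}
\begin{proof}
Take a blow-up sequence of counterexamples, with any frames $(\hat e_i)$, and fix $q\in(n/2,p)$. H\"older's inequality and \eqref{Lq} give
$\int_{\B_L\cap U_k}|\hat g_k-\mathrm{Id}|^q\,dz\to0$.

Let $\varrho_k$ equal $|\varphi_k^{-1}|$ on $\varphi_k(\B_{2L})$ and $2L$ elsewhere. It is locally Lipschitz on $N_k$, and $|d\varrho_k|_{\hat g_k}\le1$. Hence $(|d\varrho_k|-1)_+\to0$ in $L^{2q}(\B_L)$. Since $2q>n$, Morrey's inequality shows that a subsequence converges uniformly on $\B_L$ to a $1$-Lipschitz function vanishing at $0$. So for large $k$ the map $\Theta_k:\B_L\to\B_{2L}$ is defined.

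The metrics $\varphi_k^*\hat g_k$ tend uniformly to the Euclidean one on $\B_{2L}$. Therefore $D\Theta_k^TD\Theta_k\to\mathrm{Id}$ in $L^q$. The Jacobian of $\Theta_k$ does not vanish, and we may take it positive. Then $\operatorname{dist}(D\Theta_k,SO(n))\to0$ in $L^{2q}$. The rigidity estimate of \cite[Theorem 3.1]{FJM} states that
\[
\min_{S\in SO(n)}\|D\Theta_k-S\|_{L^2(\B_L)}\le C\|\operatorname{dist}(D\Theta_k,SO(n))\|_{L^2(\B_L)}.
\]
So $D\Theta_k\to\mathrm{Id}$ in $L^2$ after rotating the frames. The maps $\Theta_k$ fix $0$ and are bounded in $W^{1,2q}$. They thus converge uniformly to the identity, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\paragraph{Choice of the constants.} Fix a small $\eta=\eta(n)$. Take $\theta$ and $\gamma$ from Theorem \ref{flat}, and $L$ from Proposition \ref{isotopy}. Choose $\sigma\in(0,\sigma_0]$, and decrease $\gamma$, so that
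\begin{equation}\label{sigma}
2\Lambda\sigma^{1/n}<c_0,\qquad\gamma\le\Lambda\sigma .
\end{equation}
Take $\eps\le\eta$ small enough for Theorem \ref{flat} and Lemmas \ref{comp} and \ref{charts}. Finally take $\delta$ from Proposition \ref{flow}.

Fix an open set $O$ with $W\Subset O\Subset U$, and let $(N_j,h_j)$ be given by (a). After shrinking $U$ slightly, a partition of unity extends $g_j|_U$ to a metric on $N_j$ lying between $e^{-\delta}h_j$ and $e^\delta h_j$. This gives $\eps$-backgrounds at a scale independent of $j$. The quantities $\beta$ and $\vartheta$ will refer to the set $T_j\cap U\subset N_j$. Choose $R_j\to0$ so slowly that
\begin{equation}\label{Rj}
\int_U|g_\infty-g_j|_{g_j}^p\,dV_{g_j}+V_{g_j}(T_j\sd B)=o(R_j^n),
\end{equation}
and put $r_j:=\theta R_j$. From now on $j$ is large. Lemma \ref{charts} applies with $\hat g=g_\infty$ at every $x\in O$, for $r=R_j$ and for $r=r_j$. For these two radii, $D(x,r)$ lies in the $g_\infty$-ball of radius $2r$ about $x$. By \eqref{nest}, for all $r\le R_j$ the set $D(x,r)$ lies in the $g_\infty$-ball of radius $2R_j$, hence in $U$.

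\paragraph{$T_j$ is $\gamma$-minimal at $(x,r)$ for all $x\in O$ and $r\le R_j$.} Fix two small $g_\infty$-balls $O_1,O_2\Subset W$, centered on $\partial B$, with disjoint closures. We claim that each contains a point $y$ with $\vartheta(y,r)=\frac12$.

Fix $y_0\in O_i\setminus\overline B$ and put $G=D(y_0,R_j)\subset O_i$. The sets $D(y,r)$ with $y\in G$ miss $B$. By Fubini's theorem, \eqref{dist} and \eqref{Rj}, uniformly in $r\le R_j$,
\[
\int_G\vartheta(y,r)\,dV_r(y)\le CV_{g_j}(T_j\setminus B)=o(R_j^n),\qquad V_r(G)\ge\tfrac12V_{R_j}(G)\ge cR_j^n .
\]
So $\vartheta(\cdot,r)<\frac14$ somewhere in $O_i$. The same argument for the complement gives $\vartheta(\cdot,r)>\frac12$ somewhere in $O_i$. The claim follows by connectedness.

Since $R_j\to0$, one of the two sets $D(y,r)$ so obtained is disjoint from $D(x,r)$. Given a competitor $F$ in $D(x,r)$ with $|V(F:T_j)|\le\sigma_0r^n$, restore the volume in $D(y,r)$ by Lemma \ref{comp}. As $T_j$ is isoperimetric, the inequality defining $\gamma$-minimality follows.

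\paragraph{Smoothness and confinement.} Let $\mathsf d$ be the signed $g_\infty$-distance to $\partial B$, negative in $B$. Let $x\in O$ and $r\in\{R_j,r_j\}$, and use the frames of Lemma \ref{charts}. If $|\mathsf d(x)|\le3r$, write $\nabla\mathsf d(x)=\sum\nn_i\hat e_i$ and put $\HH=\{z\cdot\nn<-\mathsf d(x)/r\}$. Otherwise let $\HH$ contain $\B_3$ or miss it, according as $x\in B$ or not. In $\B_2$, the sets $\varphi^{-1}(B)$ and $\HH$ agree outside a neighborhood of $\partial\HH$ of width $o(1)$. Lemma \ref{charts}, \eqref{dist} and \eqref{Rj} give
\begin{equation}\label{top}
\big|\big(\psi_{x,r}^{-1}(T_j)\sd\HH\big)\cap\B_1\big|\le C\eta\le\eta_0 .
\end{equation}
By Theorem \ref{flat}, $\partial T_j$ is smooth in $O$, and
\begin{equation}\label{allscales}
\beta(x,r)\le\eta\qquad\text{for all }x\in O,\ r\le r_j .
\end{equation}
Put $Z_j:=\{|\mathsf d|\le2r_j\}$. For $x\in O\setminus Z_j$ the set $D(x,r_j)$ misses $\partial B$. Lemma \ref{confine} and \eqref{Rj} give, for all $r\le r_j$,
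\begin{equation}\label{out}
\vartheta(\cdot,r)\ge\tfrac45\ \text{ on }B\setminus Z_j,\qquad\vartheta(\cdot,r)\le\tfrac1{10}\ \text{ on }O\setminus(B\cup Z_j).
\end{equation}
In particular $T_j$ agrees with $B$ in $O\setminus Z_j$.

Suppose that $v:=V_{g_j}(T_j\setminus O)>0$. Then $W\ne M_j$, and (c) gives
\[
P_{g_j}(T_j)=P_{g_j}(T_j\cap O)+P_{g_j}(T_j\setminus O)\ge P_{g_j}(T_j\cap O)+c_0v^{\frac{n-1}n}.
\]
By \eqref{Rj}, $r:=(v/\sigma)^{1/n}\le R_j$. Discard $T_j\setminus O$, and use Lemma \ref{comp} to add the volume $v$ near a point $y\in O_1$ with $\vartheta(y,r)=\frac12$. By \eqref{sigma} this costs at most $2\Lambda\sigma r^{n-1}=2\Lambda\sigma^{1/n}v^{\frac{n-1}n}<c_0v^{\frac{n-1}n}$, which contradicts minimality. This proves (i).

\paragraph{Smoothing the identity map.} Fix an isometric embedding $\iota$ of $(U,g_\infty)$ in a Euclidean space \cite{Nas}, and let $\pi$ be the normal projection of a tubular neighborhood onto $\iota(U)$. With $r=r_j$, define on $O$
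\[
\bar\iota(x):=\frac{\int\kappa(d_r(x,y)/r)\,\iota(y)\,dV_r(y)}{\int\kappa(d_r(x,y)/r)\,dV_r(y)},\qquad\Psi_j:=\iota^{-1}\circ\pi\circ\bar\iota .
\]
By Lemma \ref{charts}, $\iota(\psi_{x,r}(z))=\iota(x)+r\sum z_i\,d\iota(\hat e_i)+O(\eta r)$ on $\B_1$. Hence $\bar\iota(x)=\iota(x)+O(\eta r)$. Since $-\int z_l\,\partial_i\kappa=\delta_{il}$, we also have
\[
d\bar\iota_x(e_i)=-\frac{\int\partial_i\kappa(z)\,\big(\iota(\psi_{x,r}(z))-\bar\iota(x)\big)J\,dz}{r\int\kappa J\,dz}=d\iota_x(\hat e_i)+O(\eta).
\]
For large $j$ the implied constants depend only on $n$. Therefore
\begin{equation}\label{Psi}
d_{g_\infty}(\Psi_j(x),x)\le C\eta r_j\le r_j,\qquad d(\iota\circ\Psi_j)_x(e_i)=d\iota_x(\hat e_i)+O(\eta).
\end{equation}
So $\Psi_j$ is a local diffeomorphism. Let $y\in W$. All its preimages lie in a normal ball about $y$ of small fixed radius. On that ball the Jacobian of $\Psi_j$ has constant sign, and the degree at $y$ is $1$ by \eqref{Psi}. Thus $y$ has exactly one preimage, and $\Psi_j^{-1}:W\to O$ is a smooth embedding.

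\paragraph{Construction of $\Phi_j$.} Put $f:=\vartheta(\cdot,r_j)\circ\Psi_j^{-1}$ on $W$. By \eqref{out} and \eqref{Psi}, $f>\frac12$ where $\mathsf d\le-4r_j$, and $f<\frac12$ where $\mathsf d\ge4r_j$. Suppose that $f(y)=\frac12$ and $y=\Psi_j(x)$. Then $x\in Z_j$, and \eqref{top}, \eqref{grad} and \eqref{Psi} give
\[
r_j\,d\vartheta_x(e_i)=-\Gamma'(a)\nn_i+O(\eta),\qquad\Gamma'(a)\ge c,\qquad d\Psi_j^{-1}(\nabla\mathsf d(y))=\sum\nn_ie_i+O(\eta).
\]
Hence $df(\nabla\mathsf d)<0$ at $y$. Remark \ref{graph} gives a diffeomorphism $\Upsilon_j$ of $W$ that moves points by at most $8r_j$ and satisfies $\Upsilon_j(B)=\{f>\frac12\}$.

The set $\{x\in O:\vartheta(x,r_j)>\frac12\}$ lies in $B\cup Z_j\subset\Psi_j^{-1}(W)$, so it equals $\Psi_j^{-1}(\Upsilon_j(B))$. By \eqref{allscales}, \eqref{out} and Proposition \ref{isotopy}, it also equals $\Xi_j(T_j)$. By Lemma \ref{charts}, $\Xi_j$ moves points a $g_\infty$-distance at most $(L+1)r_j$. So $\Phi_j:=\Xi_j^{-1}\circ\Psi_j^{-1}\circ\Upsilon_j$ satisfies (ii).

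\paragraph{Curvature bounds and the normal graph.} Assume now that $g_j\to g_\infty$ in $C^{m,\alpha}_{loc}$. We claim that the second fundamental forms $II_j$ of $\partial T_j$ are uniformly bounded. If not, along a subsequence $\rho_j:=1/\max|II_j|\to0$. Let $x_j$ be a point of maximum.

By Remark \ref{remunif} we can use one closed manifold $(N,h)$ for all $j$ and all $\delta$. We can also choose $R_j$ with $R_j/\rho_j\to\infty$. Then \eqref{allscales} holds for every small $\eta$, once $j$ is large. So in the charts $\psi_{x_j,\rho_j}$ a subsequence of $T_j$ converges in $L^1(\B_1)$ to a half-space $\HH$. Apply Lemma \ref{confine}, with $\bar r$ a small fixed multiple of $\rho_j$, at points away from $\partial\HH$. It shows that every limit in $\B_{1/2}$ of points of $\partial T_j$ lies in $\partial\HH$.

In the same charts $\rho_j^{-2}g_j$ tends to the Euclidean metric in $C^{1,\alpha}$. The boundary contains a graph through $0$, over a disc of fixed radius, with bounded $C^2$ norm and bounded constant mean curvature. By the Schauder estimates \cite[Chapter 6]{GT}, these graphs subconverge in $C^2$ near $0$. The limit has $|II|=1$ at $0$ and lies in $\partial\HH$, which is absurd. The claim follows.

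Thus $\mathsf d|_{\partial T_j}$ has bounded Hessian. It tends uniformly to $0$, so its gradient does too. The normal projection $\partial T_j\to\partial B$ is therefore a covering, and it is onto by \eqref{out}. Its sheets are ordered by $\mathsf d$, so each component of $\partial T_j$ is a graph over a component of $\partial B$. By (ii), $\partial T_j$ and $\partial B$ have equally many components. So $\partial T_j$ is the graph of a single function $u_j$, which is bounded in $C^2$ and tends to $0$ in $C^1$.

\paragraph{Higher order estimates.} In Fermi coordinates, $u_j$ solves a uniformly elliptic equation
\[
a_j^{kl}(x,u_j,du_j)\,\partial_{kl}u_j=H_j+q_j(x,u_j,du_j),
\]
where $H_j$, the mean curvature, is a bounded constant. The functions $a_j$ and $q_j$ converge locally in $C^{m-1,\alpha}$ to smooth limits. The Schauder estimates bound $u_j$ in $C^{m+1,\alpha}$, so $u_j\to0$ in $C^{m+1}$. Then $q_j(\cdot,u_j,du_j)\to q_\infty(\cdot,0,0)$ in $C^{m-1,\alpha}$, and the left side tends uniformly to $0$. Hence $H_j\to-q_\infty(\cdot,0,0)$, and the right side tends to $0$ in $C^{m-1,\alpha}$. One more application of the Schauder estimates gives (iii).\qed

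\subsection{Small volumes: proof of Theorem \ref{small}}
The proof is a concentration-compactness argument. Call a sequence $(M_k,g_k)$ of complete manifolds of bounded curvature \emph{admissible} if $\Scal_{g_k}\ge-\delta_k$ and $\nu(g_k,1/\delta_k)\ge-\delta_k$, with $\delta_k\to0$. Arguing by contradiction and rescaling, it suffices to prove two facts for such sequences: $I_{g_k}(1)\to c_n$, and isoperimetric regions of volume $1$ are smooth balls for large $k$.

By Proposition \ref{flow}, an admissible sequence is a blow-up sequence at every fixed scale and for any base points. Lemma \ref{recovery}, with $E_k=\emptyset$ and $F$ a ball, gives $\limsup I_{g_k}(1)\le c_n$. Let $c_*\le c_n$ be the infimum of $\liminf I_{g_k}(1)$ over all admissible sequences. It is attained, by a diagonal argument. Enlarging the metrics by constant factors preserves admissibility, so
\begin{equation}\label{cstar}
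I_{g_k}(v)\ge(c_*-o(1))\,v^{\frac{n-1}n}\qquad\text{uniformly for }v\le1 .
\end{equation}

\paragraph{Concentration.} For small $\eps$,
\begin{equation}\label{rel}
\vartheta_E(x,r)=\tfrac12\quad\text{implies}\quad P_g(E;D(x,r))\ge cr^{n-1}.
\end{equation}
Otherwise Lemma \ref{lsc} would give a Euclidean set with zero perimeter in $\B_1$ and $\int_E\kappa=\frac12$.

Let $E_k\subset M_k$ have volume $1$ and perimeter at most $2c_n$. By \eqref{dist} there is $r_*(n)$ with $\vartheta_{E_k}(\cdot,r_*)<\frac12$. So each density point $x$ of $E_k$ has a radius $r_x\le r_*$ with $\vartheta_{E_k}(x,r_x)=\frac12$. By \eqref{nest}, if $D(x,s)$ meets $D(y,r)$ and $s\le2r$, then $D(x,s)\subset D(y,18r)$. Vitali's argument thus selects disjoint sets $D(y_i,r_{y_i})$ such that the sets $D(y_i,18r_{y_i})$ cover almost all of $E_k$. Lemma \ref{integral} gives $V^k(D(y,r))\le Cr^n$ for $r\le18r_*$. With \eqref{rel},
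\[
1\le C\sum_ir_{y_i}^n\le C\,P^k(E_k)\sup_ir_{y_i}.
\]
Take as base point $x_k$ one of the $y_i$ with $r_{y_i}\ge c$. By Lemma \ref{lsc}, a subsequence of $E_k$ converges in $L^1_{loc}(\R^n)$ to a set $E$ with $a:=|E|\in(0,1]$.

\paragraph{No volume is lost.} By \eqref{L1} and the coarea formula, we can choose $\rho_k\to\infty$ slowly so that $V^k(E_k\cap\B_{\rho_k})\to a$ and the $g_k$-area of $E_k\cap\partial\B_{\rho_k}$ tends to $0$. Apply Lemma \ref{lsc} inside $\B_{\rho_k}$, and \eqref{cstar} to $E_k\setminus\B_{\rho_k}$. This gives
\begin{equation}\label{split}
\liminf P^k(E_k)\ge P(E)+c_*(1-a)^{\frac{n-1}n}\ge c_na^{\frac{n-1}n}+c_*(1-a)^{\frac{n-1}n}.
\end{equation}
First take a sequence with $P^k(E_k)\to c_*$. Since $(1-a)^{\frac{n-1}n}\ge1-a^{\frac{n-1}n}$ and $a>0$, we get $c_*=c_n$. So $I_{g_k}(1)\to c_n$ along every admissible sequence.

Now let the $E_k$ be isoperimetric regions. Then \eqref{split} and strict concavity force $a=1$ and $P(E)=c_n$. So $E$ is a round ball, and $V^k(E_k\sd E)\to0$. Apply Theorem \ref{main} with $B=E$, with $U$ a large Euclidean ball, $p=n$ and $c_0=c_n/2$. Its hypotheses (b) and (c) follow from \eqref{Lq} and \eqref{cstar}. Thus every subsequence has a further subsequence along which $\overline{E_k}$ is a smoothly embedded closed ball.\qed

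\begin{Rem}\label{tori}
Let $g_j$ be metrics on the $n$-torus with $\liminf_j\min\Scal_{g_j}\ge0$, $\nu(g_j,2)\ge-\delta(n)$ and bounded volumes. The examples of \cite{LNN} that shrink to a point are of this kind. We check that (b) holds for $p=n$, along a subsequence and after pulling back by diffeomorphisms.

The Ricci flows $h_j(t)$ are $\eps$-backgrounds at a fixed scale $2R$. At positive times their diameters are bounded, since volumes are bounded above and injectivity radii below. By Hamilton's compactness theorem \cite{Ham}, they subconverge smoothly for $t>0$, modulo diffeomorphisms, to a flow on the torus with $\Scal\ge0$. This limit is a static flat metric $g_\infty$ \cite{GL}. So at scale $R$ the number $\sigma$ of Lemma \ref{integral} tends to $0$, uniformly in $x$. Cover the torus by a bounded number of sets $D(x,R)$ and take $\lambda=3n$ in that lemma. This gives $\int|h_j(R^2)-g_j|^n_{g_j}\,dV_{g_j}\to0$. Since $h_j(R^2)\to g_\infty$ uniformly, (b) follows.
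\end{Rem}

\end{document}
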